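# Interacting Pólya urns in total variation: a local limit theorem, smooth limits and sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Pólya urns interacting through any irreducible network, we prove that the vector of red counts, given its almost sure limits, is close in total variation to a discretized Gaussian vector. We also prove a local limit theorem and show that the almost sure limits have a smooth, strictly positive joint density. For the mean-field model of Crimaldi, Dai Pra and Minelli we find the exact exponent of the total variation error for every interaction strength $\alpha$. Besides the known transition at $\alpha=1/2$, this exponent has transitions at $1/4$ and $3/4$.

## 1. Results

### The model and previous work

Let $W$ be an irreducible row-stochastic $N\times N$ matrix with stationary probability vector $\nu$. At time $n$ each of $N$ urns holds $n$ balls, and $X_n(i)$ balls in urn $i$ are red. We start at time $m\ge2$ from a fixed state with $1\le X_m(i)\le m-1$. Given the past, the coordinates of $X_{n+1}-X_n$ are independent Bernoulli variables with mean vector
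$$p_n=WX_n/n .$$
Write $q(z)=z(1-z)$, $J=\mathbf 1\nu^{\mathsf T}$ and $Q=I-J$. The *mean-field model* of [1, 2] has $N\ge2$, identical initial urns, $\nu=\mathbf 1/N$ and $W=(1-\alpha)I+\alpha J$ with $0<\alpha\le1$.

The urns synchronize: $X_n/n\to Z\mathbf 1$ almost surely. In the mean-field model put $D_n=QX_n/n$. The main theorems of Crimaldi, Dai Pra and Minelli [1] say the following.

- For $\alpha>1/2$, $\sqrt nD_n$ converges stably to a Gaussian mixture. For $\alpha=1/2$, so does $\sqrt{n/\log n}\,D_n$.
- For $\alpha<1/2$, $n^\alpha D_n\to\widetilde D$ almost surely, and $\mathbb P(\widetilde D(i)\neq0)>0$.

Functional central limit theorems were proved in [3]. Aletti, Crimaldi and Ghiglietti [4] obtained stable central limit theorems for diagonalizable $W$. Yang, Jiang, Hu and Bai [5] extended them to non-diagonalizable and hierarchical networks. These papers also allow other reinforcement rates. For Pólya reinforcement, the central limit theorems of [4, 5] assume $\operatorname{Re}\lambda\le1/2$ for all eigenvalues $\lambda\ne1$, and they give no error bound. It is also known that $Z$ has no atoms in $(0,1)$ [1, 4, 5]; atoms at $0$ and $1$ are studied in [6].

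There are related results for a single urn. Kuba and Sulzbach [7] prove the existence of densities for urns with multiple drawings, which covers $Z$ when $\alpha=1$. Mailler [8] proves it for large multicolour urns. Müller [9] proves central limit theorems with the kind of random centring used below. Local limit theorems for the elephant random walk appear in [10, 11].

### New results

Let $P_+,P_0,P_-$ be the spectral projections of $W$ for $\operatorname{Re}\lambda>\frac12$, $=\frac12$ and $<\frac12$. Let $E=P_+\mathbb R^N$. Call $W$ *critical* if $P_0\ne0$. For $n\ge2$, the matrix $G_n=\Gamma(nI+W)/\Gamma(n)$ is invertible and satisfies
$$G_{n+1}=(I+W/n)G_n,\qquad G_n=n^W(I+O(1/n)).$$
The martingale $G_n^{-1}P_+X_n$ converges almost surely to a vector $V\in E$, and $Z=\nu\cdot V$ (see Section 2). Define
$$B_{n,h}=\begin{cases}G_nG_h^{-1}(I-P_+),&h\le n,\\-G_nG_h^{-1}P_+,&h>n,\end{cases}\qquad C_n=\sum_{h\ge2}B_{n,h}B_{n,h}^{\mathsf T}.$$
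Let $\mathcal N$ be a standard Gaussian vector independent of the urns. Rounding each coordinate to the nearest integer, set
$$\widehat X_n=\operatorname{round}\big(G_nV+\sqrt{q(Z)}\,C_n^{1/2}\mathcal N\big),\qquad \Delta_n=d_{TV}\big((V,X_n),(V,\widehat X_n)\big).$$
Finally, with $\lambda$ ranging over the eigenvalues of $W$ other than $1$, put
$$\gamma=\min\Big\{\tfrac12,\ \min_\lambda|\operatorname{Re}\lambda-\tfrac12|,\ \min_\lambda(1-\operatorname{Re}\lambda)\Big\},\qquad \kappa=\min\{\mathbf 1\cdot WX_m,\ \mathbf 1\cdot W(m\mathbf 1-X_m)\}.$$
Our initial conditions give $\kappa\ge N\ge1$.

**Theorem 1.** For every irreducible $W$ the following hold.

**(a)** Almost surely $0<Z<1$. The vector $V$ has a density $f$ on $E$ that is $C^\infty$ and strictly positive on $\{0<\nu\cdot v<1\}$. The density of $Z$ is $C^\infty$ and strictly positive on $(0,1)$.

**(b)** If $W$ is not critical, then $\Delta_n\le n^{-\gamma+o(1)}$. If $W$ is critical, then $\Delta_n\le(\log n)^{-1/2+o(1)}$.

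**(c)** The pair $(V,X_n)$ has a joint density $f_n(v,x)$, continuous on $\{0<\nu\cdot v<1\}$. If $\varphi_C$ denotes the $N(0,C)$ density, then
$$\sqrt{\det C_n}\;\big|f_n(v,x)-f(v)\,\varphi_{q(\nu\cdot v)C_n}(x-G_nv)\big|\to0,$$
uniformly over $x\in\mathbb Z^N$ and over $v$ with $\nu\cdot v$ in a compact subset of $(0,1)$.

**(d)** The convergence $\Delta_n\to0$ persists after conditioning on any event of the urn process that has positive probability. The tail $\sigma$-field of $(X_n)$ equals $\sigma(V)$ up to null sets.

In the mean-field model, $V=Z\mathbf 1$ for $\alpha\ge1/2$ and $V=Z\mathbf 1+\widetilde D$ for $\alpha<1/2$. Define $\Delta_n^*$ like $\Delta_n$, but with the explicit covariance
$$C_n^*=n\Big(J+\frac{Q}{|2\alpha-1|}\Big)\quad(\alpha\ne\tfrac12),\qquad C_n^*=n(J+Q\log n)\quad(\alpha=\tfrac12).$$
For $\alpha\ge1/2$ this is the covariance in [1].

**Theorem 2.** In the mean-field model, $\Delta_n^*=(\log n)^{-1+o(1)}$ if $\alpha=1/2$. Otherwise $\Delta_n^*=n^{-\beta(\alpha)+o(1)}$, where
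$$\beta(\alpha)=\begin{cases}\alpha,&0<\alpha\le1/4,\\ 1/2-\alpha,&1/4\le\alpha<1/2,\\ 2\alpha-1,&1/2<\alpha\le3/4,\\ 1/2,&3/4\le\alpha\le1.\end{cases}$$

Thus the stable limit theorems of [1] hold, after discretization, in total variation and jointly with the limits, with an optimal exponent. For $\alpha<1/2$, the statement $\mathbb P(\widetilde D(i)\ne0)>0$ improves to a smooth positive density for $(Z,\widetilde D)$ on $(0,1)\times\mathbf 1^\perp$. In particular $\widetilde D(i)\ne0$ almost surely. Theorem 1 needs no spectral assumption. We treat only Pólya reinforcement, and we do not claim that (b) is sharp for every $W$.

The proof uses the genealogy of the balls, as Kürsten [12] did for the elephant random walk. Conditioning on everything except isolated vertices is also used for step-reinforced walks in [13]. Here we must control the whole infinite progeny of those vertices.

## 2. Preliminaries

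Throughout, $K\ge2$ is an arbitrarily large integer and $\|\cdot\|_K$ is the $L^K$ norm. Implicit constants may depend on $W$, $m$, $K$ and other fixed exponents. They do not depend on times, states or Fourier variables. Fix
$$0<\zeta<\min\big(\{\tfrac12\}\cup\{\tfrac12-\operatorname{Re}\lambda:\operatorname{Re}\lambda<\tfrac12\}\big),$$
$$0<\eta<\min\big(\{\tfrac12\}\cup\{\operatorname{Re}\lambda-\tfrac12,\ 1-\operatorname{Re}\lambda:\operatorname{Re}\lambda>\tfrac12,\ \lambda\ne1\}\big).$$
The matrices $G_hh^{-W}$ and their inverses are bounded and commute with $W$. The Jordan form therefore gives, for $2\le h\le k$,
$$\begin{aligned}&\|G_kG_h^{-1}\|\lesssim k/h,&&\|G_kG_h^{-1}Q\|\lesssim(k/h)^{1-\eta},\\&\|G_kG_h^{-1}P_-\|\lesssim(k/h)^{1/2-\zeta},&&\|G_hG_k^{-1}P_+\|\lesssim(h/k)^{1/2+\eta}.\end{aligned}\tag{1}$$

Let $\varepsilon_{h+1}=X_{h+1}-(I+W/h)X_h$. These are bounded martingale differences, and for $k\le n$,
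$$\begin{aligned}X_n&=G_nG_k^{-1}X_k+\sum_{k<h\le n}G_nG_h^{-1}\varepsilon_h,\\ G_kV&=P_+X_k+\sum_{h>k}G_kG_h^{-1}P_+\varepsilon_h,\\ X_n-G_nV&=B_{n,k}X_k+\sum_{h>k}B_{n,h}\varepsilon_h .\end{aligned}\tag{2}$$
By (1), the series converge almost surely and in $L^2$. In particular $V$ exists.

**Genealogy.** Label the $h$-th ball of urn $i$ by $(i,h)$. Each new ball $(i,h)$ independently chooses a parent $(i',h')$, $h'<h$, with probability $W_{ii'}/(h-1)$, and copies its colour. This realizes the process. Let $\mathcal F_h$ be generated by the initial colours and the choices up to time $h$.

Given the choices after time $k$, the vectors $X_h$ and $\varepsilon_h$ for $h>k$, and $V$, are *additive* functions of the set of balls that are red at time $k$. The contribution of any subset of those balls is itself a copy of the urn process, started at time $k$ with just that subset red.

**Lemma 3.** Start at any time $k\ge2$ from any state with $j=|X_k|_1\ge1$ red balls. For $h\ge k$ and deterministic square-summable vectors $(a_r)$:

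1. $\|p_h\|_K\lesssim j/k$.
2. $\|\sum_{r>k}a_r\cdot\varepsilon_r\|_K\lesssim(\frac jk\sum_{r>k}|a_r|^2)^{1/2}+\sup_{r>k}|a_r|$.
3. $\|G_kV-P_+X_k\|_K\lesssim\sqrt j$. Consequently $\|G_kV\|_K\lesssim j$ and $\mathbb P(kZ\le m)\lesssim j^{-K}$.
4. $\|X_h/h-Z\mathbf 1\|_K+\|p_h-Z\mathbf 1\|_K\lesssim k^{-1}(\sqrt j+|QX_k|)(k/h)^\eta$.

*Proof.* The increments of $Y_h=\nu\cdot X_h$ lie in $[0,1]$ and have conditional mean $Y_h/h$. The rising factorial $y^{(K)}$ is convex on $[0,\infty)$, so
$$\mathbb E[Y_{h+1}^{(K)}\mid\mathcal F_h]\le(1+K/h)Y_h^{(K)}.$$
Since $\nu>0$, this gives part 1.

For part 2 use the Burkholder–Rosenthal inequality $\|M\|_K\lesssim\|\langle M\rangle^{1/2}\|_K+\|\sup|\Delta M|\|_K$ [14], together with $\operatorname{Var}(a_r\cdot\varepsilon_r\mid\mathcal F_{r-1})\le|a_r|^2|p_{r-1}|$.

Part 3 follows from part 2, (1) and (2). For its last assertion, note that $\|kZ-\nu\cdot X_k\|_{2K}\lesssim\sqrt j$ while $\nu\cdot X_k\gtrsim j$.

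For part 4, apply part 2 to $Z-\nu\cdot X_h/h=\sum_{r>h}\nu\cdot\varepsilon_r/r$ and to the expression for $QX_h$ from (2). Then use (1) and $\eta<1/2$. ∎

Part 4 and the Borel–Cantelli lemma confirm that $Z=\nu\cdot V$ is the synchronization limit.

**Lemma 4.** For the original process, every $\kappa'<\kappa$ and all large enough $K$,
$$\mathbb E|X_\ell|_1^{-K}\lesssim\ell^{-\kappa'}.$$
Consequently $\mathbb P(\min(Z,1-Z)\le1/\ell)\lesssim\ell^{-\kappa'}$, and $0<Z<1$ almost surely.

*Proof.* Suppose $|X_h|_1=j$. Red counts never decrease and the column sums of $W$ are positive, so $\mathbf 1\cdot p_h\ge\max(\kappa,cj)/h$. The probability that some red ball is added at the next step is therefore at least
$$1-e^{-\mathbf 1\cdot p_h}\ge\max(\kappa-o(1),c'j)/h .$$
Such an addition multiplies $j^{-K}$ by at most $1-K/(j+K)$. Treating $j\le\sqrt K$ and $j>\sqrt K$ separately, we get for large $K$ and $h$
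$$\mathbb E\big[|X_{h+1}|_1^{-K}\mid\mathcal F_h\big]\le(1-\kappa'/h)\,|X_h|_1^{-K}.$$
Iterating gives the first claim. The second follows from Lemma 3(3) and exchange of colours. ∎

## 3. Two estimates for characteristic functions

The first estimate gives decay from a single time window.

**Lemma 5.** Suppose $k_0=\lfloor k/2\rfloor$ is at least the starting time. Let $(\psi_h)_{h\ge k}$ be deterministic vectors and fix an urn $i$. Assume that
$$a=|\psi_k(i)|\in(0,4],\qquad t=\Big(\frac1k\sum_{h>k}|\psi_h|^2\Big)^{1/2}+\sup_{h>k}|\psi_h|\le1 .$$
Then $\Theta=\psi_k\cdot X_k+\sum_{h>k}\psi_h\cdot\varepsilon_h$ satisfies
$$\big|\mathbb E[e^{\mathrm i\Theta}\mid\mathcal F_{k_0}]\big|\lesssim\exp\big(-c\,q(p_{k_0}(i))\,ka^2\big)+t^K/a .$$

*Proof.* Call a ball *old* if it is present at time $k_0$. Let $A$ be the set of balls $(i,h)$ with $k_0<h\le k$ that have an old parent and have no child by time $k$. Each of these $k-k_0$ balls lies in $A$ with probability at least
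$$\tfrac12(1-1/k_0)^{Nk_0}\ge\tfrac124^{-N}.$$
Changing one parent changes $|A|$ by at most $3$. By the bounded differences inequality, $|A|\ge c_1k$ except with probability $e^{-ck}$.

Let $\mathcal G$ be generated by $\mathcal F_{k_0}$, the set $A$, and the parents of all balls outside $A$. The set $A$ does not depend on which old parent a ball chooses. Hence, given $\mathcal G$, the red indicators $\xi_b$, $b\in A$, are independent Bernoulli variables with mean $p_{k_0}(i)$. All other colours up to time $k$ are $\mathcal G$-measurable. By additivity,
$$\Theta=\Theta_0+\sum_{b\in A}\xi_bY_b,\qquad Y_b=\psi_k(i)+Y_b',\qquad Y_b'=\sum_{h>k}\psi_h\cdot\varepsilon_h^b .$$
Here $\Theta_0$ and the $Y_b$ are $\mathcal G$-measurable, and $\varepsilon^b$ belongs to the process started at time $k$ with only $b$ red. Therefore
$$\big|\mathbb E[e^{\mathrm i\Theta}\mid\mathcal G]\big|\le\exp\Big(-q(p_{k_0}(i))\sum_{b\in A}(1-\cos Y_b)\Big).\tag{3}$$

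To bound the sum from below, condition on $\mathcal F_k$. By additivity, $\sum_{b\in A}Y_b'=\sum_{h>k}\psi_h\cdot\varepsilon_h^A$, where $\varepsilon^A$ belongs to the process started with $A$ red. In particular $|\varepsilon^A_h|_\infty\le1$. Azuma's inequality and $t\le1$ give
$$\Big|\sum_{b\in A}Y_b'\Big|\le c_1ka/4$$
except with probability $2e^{-cka^2}$. Lemma 3(2) with $j=1$ gives $\|Y_b'\|_K\lesssim t$. By Markov's inequality,
$$\sum_{b\in A}|Y_b|\,1_{\{|Y_b'|>1\}}\le c_1ka/4$$
except with probability $O(t^K/a)$.

Outside these three exceptional events, the balls $b\in A$ with $|Y_b'|\le1$ satisfy $\sum|Y_b|\ge c_1ka/2$. For these balls $|Y_b|\le5<2\pi$, so $1-\cos Y_b\gtrsim Y_b^2$. By Cauchy–Schwarz, the sum in (3) is then $\gtrsim ka^2$. The exceptional events are independent of $\mathcal F_{k_0}$, and the lemma follows. ∎

From now through Section 5.2, the process starts at a time $\ell\ge m$ from a possibly random state with $|X_\ell|_1=j\ge1$ fixed. Write
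$$U=G_\ell V,\qquad s_h=h/\ell,$$
so that $\nu\cdot U=\ell Z$. The second estimate is a Lindeberg-type replacement in which the test function may depend on the limit $U$.

**Lemma 6.** Let $F:E\to\mathbb C$ be bounded and Lipschitz, let $k\ge\ell$, and let $(b_h)_{h>k}$ be deterministic and square-summable. Let $R_k$ be real and $\mathcal F_k$-measurable. Put
$$R_h=R_k+\sum_{k<r\le h}b_r\cdot\varepsilon_r,\qquad H_h=F(U)\exp\Big(-\tfrac12q(Z)\sum_{r>h}|b_r|^2\Big),$$
$$\Lambda=(\|F\|_\infty+\operatorname{Lip}F)\Big(1+\frac1\ell\sum_{h>k}|b_h|^2\Big),\qquad c_h=\mathbb E[H_h\,b_h\cdot\varepsilon_h\mid\mathcal F_{h-1}].$$
Then $\|c_h\|_2\lesssim\Lambda j\ell^{-1}|b_h|s_h^{-1/2-\eta}$, and
$$\mathbb E[F(U)e^{\mathrm iR_\infty}]-\mathbb E[H_ke^{\mathrm iR_k}]=\mathrm i\sum_{h>k}\mathbb E[e^{\mathrm iR_{h-1}}c_h]+O\Big(\frac{\Lambda j}\ell\sum_{h>k}\big(|b_h|^2s_h^{-\eta}+|b_h|^3\big)\Big).$$

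*Proof.* The left side telescopes to
$$\sum_{h>k}\mathbb E\Big[H_he^{\mathrm iR_{h-1}}\big(e^{\mathrm ib_h\cdot\varepsilon_h}-e^{-q(Z)|b_h|^2/2}\big)\Big].$$
On $\{0\le\nu\cdot U\le\ell\}$, $H_h$ is an $O(\Lambda)$-Lipschitz function of $U$. By additivity, Lemma 3(3) with $j=1$, and (1), recolouring one ball at time $h$ changes $U$ by $O(s_h^{-1/2-\eta})$ in $L^1$. So $\mathbb E[H_h\mid\mathcal F_h]$, as a function of $X_h-X_{h-1}$, has oscillation $O(\Lambda s_h^{-1/2-\eta})$. Two conditionally independent copies of this increment differ with probability $O(|p_{h-1}|)$. Hence, for every function $\phi$,
$$|\operatorname{Cov}(H_h,\phi(\varepsilon_h)\mid\mathcal F_{h-1})|\lesssim\Lambda\,s_h^{-1/2-\eta}\,|p_{h-1}|\operatorname{osc}\phi,\tag{4}$$
where the oscillation is taken over $[-1,1]^N$.

Taking $\phi=b_h\cdot\varepsilon_h$ bounds $c_h$. Next take $\phi=e^{\mathrm ib_h\cdot\varepsilon_h}-\mathrm ib_h\cdot\varepsilon_h$, whose oscillation is $O(|b_h|^2)$. By (4), we may replace it by its conditional mean within the stated error. Taylor's formula gives
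$$\big|\mathbb E[\phi\mid\mathcal F_{h-1}]-e^{-q(Z)|b_h|^2/2}\big|\lesssim|b_h|^2|p_{h-1}-Z\mathbf 1|+|b_h|^3(|p_{h-1}|+Z).$$
Now apply Lemma 3. ∎

## 4. Uniform Fourier decay

Choose a smooth nonincreasing $\vartheta$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$. Put $\chi_0(y)=1-\vartheta(y)-\vartheta(m-y)$ and $\chi_1(y)=\vartheta(y)-\vartheta(2y)$. Both have compact support in $(0,m)$, and for $0<z<1$,
$$1=\chi_0(mz)+\sum_{\ell=m,2m,4m,\dots}\big[\chi_1(\ell z)+\chi_1(\ell(1-z))\big].\tag{5}$$
Exchanging colours maps $(V,X_n)$ to $(\mathbf 1-V,n\mathbf 1-X_n)$. So it suffices to study the weights $\chi(\ell Z)$ with $\chi\in\{\chi_0,\chi_1\}$. Where such a weight is nonzero, $\ell q(Z)\asymp1$. By Lemma 3(3),
$$\mathbb E\chi(\ell Z)\lesssim j^{-K}.\tag{6}$$

Let $n\ge4\ell$ and $S=\ell^{-1}\sum_{h>\ell}B_{n,h}B_{n,h}^{\mathsf T}$. Identify the dual of $E$ with $E^*=P_+^{\mathsf T}\mathbb R^N$. For $u\in E^*$ and $\theta\in\mathbb R^N$ put
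$$w=S^{1/2}\theta,\qquad\Theta=u\cdot U+\theta\cdot(X_n-G_nV),\qquad\Phi(u,\theta)=\mathbb E[\chi(\ell Z)e^{\mathrm i\Theta}].$$

**Proposition 7.** For $\theta\in[-\pi,\pi]^N$, we have $|\Phi(u,\theta)|\lesssim(1+|u|+|w|)^{-K}$, uniformly in $\ell$, $n$ and $j$.

*Proof.* **Setup.** Let $\psi_h=(G_\ell G_h^{-1}P_+)^{\mathsf T}u+B_{n,h}^{\mathsf T}\theta$. Then
$$\psi_h=(I+W/h)^{\mathsf T}\psi_{h+1}+\theta\,1_{\{h=n\}},\tag{7}$$
and by (2), for every $k\ge\ell$,
$$\Theta=1_{\{k>n\}}\theta\cdot X_n+\psi_k\cdot X_k+\sum_{h>k}\psi_h\cdot\varepsilon_h.\tag{8}$$
Call $\ell^{-1}\sum_{h\in I}|\psi_h|^2$ the *mass* of a set of times $I$. Let $\tau(k)$ be the mass of $(k,\infty)$, and let $\sigma^2=\tau(\ell)$.

For $\ell<h\le2\ell$ we have $P_+^{\mathsf T}\psi_h=(G_\ell G_h^{-1})^{\mathsf T}u$, so $|u|\lesssim\sigma$. By (1), the $u$-part of $\psi$ has total mass $O(|u|^2)$. The $\theta$-part has total mass $|w|^2$. Hence $\sigma\asymp|u|+|w|$. We may assume that $\sigma$ is large and, by (6), that $j\le\sigma^{\eta/2}$.

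Call the integers $\lfloor2^rn\rfloor\ge4\ell$, $r\in\mathbb Z$, *grid points*. The *block* of a grid point $k$ is $(\lfloor k/2\rfloor,k]$. No block contains both $n$ and $n+1$, so (7) gives $|\psi_h|\asymp|\psi_k|$ throughout the block of $k$. At a grid point $k$, the quantity $t$ of Lemma 5 therefore satisfies
$$t^2\lesssim\tau(k)/s_k.\tag{9}$$
Iterating (7) backwards gives $|\psi_h|\lesssim(k/h)(1+t)$ for $h\le k$. Thus
$$\sigma^2\lesssim s_k^2\,(1+\tau(k)).\tag{10}$$
Choose $M$ with $M\eta\ge K+6$, and let $k_*$ be the least grid point $\ge\ell\sigma^M$.

**Case 1: $\tau(k_*)\ge\sigma^{1/8}$.** Apply Lemma 6 at time $k_*$ with $b_h=\psi_h$, $F(U)=\chi(\nu\cdot U)$ and $R_\infty=\Theta$. We have $|H_{k_*}|\le\exp(-c\sigma^{1/8})$ and $\Lambda\lesssim\sigma^2$. By Cauchy–Schwarz and (9), the other terms are
$$\lesssim j\sigma^2\big(\sigma s_{k_*}^{-\eta}+\sigma^2s_{k_*}^{-\eta}+\sigma^3s_{k_*}^{-1/2}\big)\lesssim\sigma^{-K}.$$

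**Case 2: $\tau(k_*)<\sigma^{1/8}$.** Let $k$ be the largest grid point $\le k_*$ whose block has mass at least $\sigma^{1/8}$. If there is none, let $k$ be the least grid point. Only $O(\log\sigma)$ blocks lie between $k$ and $k_*$, so $\tau(k)\le\sigma^{1/4}$. By (10), $s_k\gtrsim\sigma^{7/8}$. In particular $k$ is not the least grid point, so its block does have mass at least $\sigma^{1/8}$.

Choose $i$ maximizing $a=|\psi_k(i)|$. From the block mass, (9) and (7),
$$s_ka^2\gtrsim\sigma^{1/8},\qquad a\gtrsim\sigma^{-M/2},\qquad t\lesssim\sigma^{-1/4},\qquad a\le\pi+O(\sigma^{-1/4}).\tag{11}$$
Let $k_0=\lfloor k/2\rfloor$ and $\Omega_0=\{q(p_{k_0}(i))\ge c_2/\ell\}$, with $c_2$ small. On $\Omega_0^c\cap\{\chi(\ell Z)\ne0\}$ we have $|p_{k_0}(i)-Z|\ge c_2/\ell$. Lemma 3(4) gives $\|\ell(p_{k_0}-Z\mathbf 1)\|_{K'}\lesssim js_k^{-\eta}\lesssim\sigma^{-3\eta/8}$ for every $K'$. So this event has probability $O(\sigma^{-K})$.

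On $\Omega_0$, write $\chi(\ell Z)=\int\widehat\chi(y)e^{\mathrm iy\ell Z}dy$. The range $|y|>\sigma^{1/4}$ contributes $O(\sigma^{-K})$. For $|y|\le\sigma^{1/4}$, the extra phase replaces $\psi_h$ by $\psi_h+y\nu/s_h$. This changes $a$ and $t$ by $O(\sigma^{1/4}/s_k)$, which is both $o(a)$ and $O(\sigma^{-1/4})$. So (11) remains true.

The first term of (8) is $\mathcal F_{k_0}$-measurable, because $k>n$ implies $k_0\ge n$. Lemma 5, with a large enough exponent, now gives
$$\big|\mathbb E[1_{\Omega_0}e^{\mathrm i(\Theta+y\ell Z)}]\big|\lesssim\exp(-c\sigma^{1/8})+\sigma^{-K}.$$
Integrating against $|\widehat\chi(y)|$ completes the proof. ∎

## 5. Proof of Theorem 1

Put $T=n/\ell\ge4$. If $W$ is critical, assume also that $\ell\le\sqrt n$. Let $1_{\rm cr}$ equal $1$ if $W$ is critical and $0$ otherwise.

### 5.1. Comparison of Fourier transforms

Let $b_h=B_{n,h}^{\mathsf T}\theta$. The terms with $n/2<h\le2n$ show that $S\ge cTI$. We claim that for all $h\ge2$,
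$$|b_h|\lesssim|w|\,s_h^{-1/2}\omega_h,\qquad\omega_h=\begin{cases}(h/n)^\zeta+1_{\rm cr}(\log n)^{-1/2},&h\le n,\\(n/h)^\eta,&h>n.\end{cases}\tag{12}$$
For the $P_\pm$ components this follows from (1) and $|\theta|\lesssim|w|T^{-1/2}$.

For the critical component, a Jordan basis shows that $h|P_0^{\mathsf T}b_h|^2\asymp\Pi(\log(n/h))$ for $h\le n$. Here $\Pi$ is a nonnegative polynomial of degree at most $2N$, and $\Pi(x)\asymp\Pi(x')$ when $|x-x'|\le1$. Norms on polynomials of bounded degree are equivalent, and $\log T\ge\frac12\log n$. Therefore
$$\ell|w|^2\gtrsim\int_0^{\log T}\Pi\gtrsim\log n\cdot\max_{[0,\log n]}\Pi,$$
which proves (12).

Define the Gaussian counterpart of $\Phi$ by
$$\Psi(u,\theta)=\mathbb E\big[\chi(\ell Z)\,e^{\mathrm iu\cdot U-\ell q(Z)|w|^2/2}\big].$$
Apply Lemma 6 with $k=\ell$, $F(U)=\chi(\nu\cdot U)e^{\mathrm iu\cdot U}$ and $R_\ell=b_\ell\cdot X_\ell$. Then $\Phi=\mathbb E[F(U)e^{\mathrm iR_\infty}]$, $\Psi=\mathbb EH_\ell$ and $|R_\ell|\lesssim j|w|\omega_\ell$. Hence
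$$|\Phi-\Psi|\lesssim j(1+|u|+|w|)^6\Big(\omega_\ell+\frac1\ell\sum_{h>\ell}s_h^{-1-\eta}\omega_h\Big).$$
In particular, for any fixed $0<\gamma'<\min(\zeta,\eta)$,
$$|\Phi-\Psi|\lesssim j^2(1+|u|+|w|)^6\rho,\qquad\rho=T^{-\gamma'}+1_{\rm cr}(\log n)^{-1/2}.\tag{13}$$

The function $\Psi$ satisfies the bound of Proposition 7 for all $\theta\in\mathbb R^N$. To see this, take $\widetilde\chi\in C_c^\infty(0,m)$ equal to $1$ on the support of $\chi$. The Fourier transform of
$$x\mapsto\widetilde\chi(x)\,e^{-x(1-x/\ell)|w|^2/2}$$
at $y$ is $O((1+|y|+|w|)^{-K})$. Integrating this transform against $\Phi(u+y\nu,0)$ gives $\Psi(u,\theta)$, and the bound follows.

### 5.2. Inversion

Define $\widetilde X_n$ like $\widehat X_n$, with $\ell S$ in place of $C_n$. Let $\mu$, $\widetilde\mu$, $\widehat\mu$ be the laws of $(U,X_n)$, $(U,\widetilde X_n)$, $(U,\widehat X_n)$, each weighted by $\chi(\ell Z)$. By Proposition 7 with $\theta=0$, their common $U$-marginal has a smooth density $f_\chi\lesssim1$.

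Fix a small $\delta>0$. Taking a weighted geometric mean of (13) and the decay bounds gives
$$|\Phi-\Psi|\lesssim j^2\rho^{1-\delta}(1+|u|+|w|)^{-2N-1}\qquad(\theta\in[-\pi,\pi]^N).$$
Outside this cube $|w|\gtrsim\sqrt T$, so the integral of $|\Psi|\,du\,dw$ over that region is $O(1/T)$.

For fixed $\theta$, $\Phi$ is a translate in $u$ of the ordinary Fourier transform of $\mu$. Invert $\Phi$ on $E^*\times[-\pi,\pi]^N$ and $\Psi$ on $E^*\times\mathbb R^N$, using $d\theta=(\det S)^{-1/2}dw$. This shows that $\mu$ has a continuous density and that
$$\sup_{y\in E,\,x\in\mathbb Z^N}\big|\mu(y,x)-f_\chi(y)\,\varphi_{\ell q(\nu\cdot y/\ell)S}(x-G_nG_\ell^{-1}y)\big|\lesssim\frac{j^2\rho^{1-\delta}}{\sqrt{\det S}}.\tag{14}$$
Averaging this Gaussian density over a unit cube changes it by $O(T^{-1/2}(\det S)^{-1/2})$. Since $T^{-1/2}\le\rho$, the right side of (14) also bounds $|\mu(y,x)-\widetilde\mu(y,x)|$.

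Let $L=j\rho^{-\delta}$. The region
$$\{|y|\le L,\ |S^{-1/2}(x-G_nG_\ell^{-1}y)|\le L\}$$
has volume $O(L^{2N}\sqrt{\det S})$ for Lebesgue measure times counting measure. By Lemma 3(3) and Gaussian tail bounds, its complement has $\widetilde\mu$-mass $O((j/L)^K)$. The measures $\mu$ and $\widetilde\mu$ have equal mass, so
$$\|\mu-\widetilde\mu\|=2\int(\widetilde\mu-\mu)^+\lesssim j^{2N+2}\rho^{1-(2N+1)\delta}.$$

To pass from $\ell S$ to $C_n$, note that (12) gives
$$0\le C_n-\ell S\lesssim\Big(\sum_{2\le h\le\ell}\omega_h^2/h\Big)\ell S\lesssim\Big(T^{-2\zeta}+1_{\rm cr}\frac{\log\ell}{\log n}\Big)\ell S\lesssim(\rho\log\ell)\,\ell S\tag{15}$$
as quadratic forms. We use the standard bound
$$d_{TV}(N(0,C),N(0,C'))\lesssim\|C^{-1/2}C'C^{-1/2}-I\|.\tag{16}$$
It yields $\|\widetilde\mu-\widehat\mu\|\lesssim\rho\log\ell$.

By (6) we also have $\|\mu-\widehat\mu\|\lesssim j^{-K}$ for every $K$. Taking another weighted geometric mean and renaming $\delta$, we obtain, for all $K$ and all small $\delta>0$,
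$$\|\mu-\widehat\mu\|\lesssim j^{-K}\rho^{1-\delta}\log\ell.\tag{17}$$

### 5.3. Parts (b), (c) and (d)

Return to the process started at time $m$. Let $L_n=\sqrt n$ if $W$ is critical and $L_n=n/4$ otherwise. For each term of (5) with $\ell\le L_n$, condition on the number of red balls at time $\ell$ (black balls for the reflected terms) and apply (17). Use Lemma 4 with $\kappa'=3/4<\kappa$, both to average over $j$ and to bound the omitted terms. This gives
$$\Delta_n\lesssim L_n^{-3/4}+\sum_{\ell=2^rm\le L_n}\ell^{-3/4}\,\rho(\ell,n)^{1-\delta}\log\ell.\tag{18}$$
Since $\gamma'<1/2$, the sum is $\lesssim n^{-\gamma'(1-\delta)}+1_{\rm cr}(\log n)^{-(1-\delta)/2}$. In the noncritical case $\gamma'$ can be taken arbitrarily close to $\gamma$. This proves (b).

A compact subset of $(0,1)$ meets the supports of finitely many terms of (5), and each term involves finitely many values of $j$. So (c) follows from (14) and (15).

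For (d), first let $H$ be an atom of the finite $\sigma$-field $\mathcal F_k$. Apply (b) to the process restarted at time $k$; the definition of $\widehat X_n$ does not involve the starting time. Every event of the process can be approximated by finite unions of such atoms, so the first assertion follows.

Now let $H\in\mathcal F_k$. By independence, $\mathbb P(H\mid V,\widehat X_n)=\mathbb P(H\mid V)$. The first assertion, together with $\Delta_n\to0$, therefore gives $\mathbb P(H\mid V,X_n)\to\mathbb P(H\mid V)$ in $L^1$. By the Markov property, for $n\ge k$,
$$\mathbb P(H\mid V,X_n)=\mathbb P(H\mid X_n,X_{n+1},\dots).$$
The right side converges to the conditional probability of $H$ given the tail $\sigma$-field. Since $H$ and $k$ are arbitrary, the tail $\sigma$-field equals $\sigma(V)$ up to null sets.

### 5.4. Part (a)

Lemma 4 gives $0<Z<1$. The partition (5) is locally finite. So Proposition 7 with $\theta=0$ shows that $V$ has a smooth density on $\{0<\nu\cdot v<1\}$. Taking $u\in\mathbb R\nu$ does the same for $Z$. It remains to prove $f>0$, which also gives positivity of the density of $Z$.

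Fix $v$ with $z=\nu\cdot v\in(0,1)$; constants may now depend on $v$. Let
$$x_k=\operatorname{round}(G_kv)=kz\mathbf 1+O(k^{1-\eta}).$$
All Bernoulli parameters lie in $(0,1)$, so $\mathbb P(X_k=x_k)>0$ for large $k$. Condition on this event, writing $\mathbb E_k$ for the conditional expectation. Lemma 3 gives $\|Z-z\|_K\lesssim k^{-1/2}$ and $\|p_h-Z\mathbf 1\|_K\lesssim h^{-\eta}$ for $h\ge k$.

Put $\Xi_k=k^{-1/2}(G_kV-P_+x_k)$. By (2), it is a martingale sum with increments $O(k^{-1/2})$. Its predictable covariance converges in probability to
$$q(z)\int_1^\infty s^{-W}P_+(s^{-W}P_+)^{\mathsf T}ds .$$
By the martingale central limit theorem [14], $\Xi_k$ converges in law to a nondegenerate centred Gaussian vector on $E$.

Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi(z)=1$. We claim that, uniformly in large $k$,
$$|\mathbb E_k[\chi(Z)e^{\mathrm iu\cdot\Xi_k}]|\lesssim(1+|u|)^{-K}.\tag{19}$$
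Let $|u|$ be large and put $\psi_r=k^{-1/2}(G_kG_r^{-1}P_+)^{\mathsf T}u$. Let $h$ be the first of $2k,4k,\dots$ with $|\psi_h|\le h^{-1/4}$. By (1), such an $h$ exists and $|u|\lesssim h$. Either $h=2k$ or $|\psi_h|\asymp h^{-1/4}$, so
$$h|\psi_h|^2\gtrsim\min(|u|^2,\sqrt h)\gtrsim|u|^{1/2}.$$
By (1) again, the parameters of Lemma 5 at time $h$, for the largest coordinate of $\psi_h$, satisfy $t\lesssim a\asymp|\psi_h|\lesssim|u|^{-1/4}$.

Now argue as in Case 2 of Proposition 7. The event that $\chi(Z)\ne0$ and $q(p_{h/2}(i))<c$ has probability $O(h^{-K})$. In the Fourier expansion of $\chi$, frequencies $|y|>|u|^{1/4}$ are negligible. The others replace $\psi_r$ by $\psi_r+y\nu/r$, which changes $a$ and $t$ by $O(|y|/h)=O(ah^{-1/2})$. Lemma 5 gives the bound $\exp(-c|u|^{1/2})+a^{K'-1}$ for every $K'$. This proves (19).

By dominated convergence and Fourier inversion, the continuous density of $\Xi_k$ weighted by $\chi(Z)$ converges uniformly to the Gaussian density. The point $V=v$ corresponds to $\Xi_k=O(k^{-1/2})$. So for some fixed large $k$, the conditional law of $V$ dominates a positive multiple of Lebesgue measure near $v$. Hence $f(v)>0$. ∎

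## 6. Proof of Theorem 2

Put $\lambda=1-\alpha$, $g_n=\Gamma(n+\lambda)/\Gamma(n)$ and $Z_n=\nu\cdot X_n/n$. Then $G_n=nJ+g_nQ$.

### 6.1. Upper bounds

Summing the series for $C_n$ with $g_h=h^\lambda(1+O(1/h))$ gives
$$\|(C_n^*)^{-1}C_n-I\|\lesssim\begin{cases}1/n,&\alpha<1/2,\\ 1/\log n,&\alpha=1/2,\\ n^{1-2\alpha}\log n,&\alpha>1/2.\end{cases}$$
By (16), it suffices to bound $\Delta_n$. For $\alpha<1/2$ we have $\gamma=\beta(\alpha)$, so Theorem 1(b) applies.

For $\alpha\ge1/2$ we improve (13) by symmetry. Given $|X_\ell|_1=j$, the law of the process is invariant under permutations of the urns. In Section 5.1, $H_h$ is now a function of $Z$ alone, and $b_h\perp\mathbf 1$ for $h\le n$. Therefore
$$\mathbb E[H_\ell R_\ell]=0,\qquad\mathbb Ec_h=0\quad(\ell<h\le n).$$
It follows that $|\mathbb E[H_\ell(e^{\mathrm iR_\ell}-1)]|\lesssim j^2|w|^2\omega_\ell^2$. For $\ell<h\le n$, it also follows that
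$$|\mathbb E[e^{\mathrm iR_{h-1}}c_h]|\le\|R_{h-1}\|_2\|c_h\|_2 .$$
Since $\omega_h$ is nondecreasing up to $n$, (12) and Lemma 3 give $\|R_{h-1}\|_2\lesssim j|w|\omega_h(1+\log s_h)$. Lemma 6 now yields
$$|\Phi-\Psi|\lesssim j^2(1+|u|+|w|)^6\Big(\omega_\ell^2+\frac1\ell\sum_{\ell<h\le n}s_h^{-1-\eta}\omega_h^2(1+\log s_h)+T^{-\eta}\Big).$$
So (13) holds with
$$\rho=T^{-\gamma'}+1_{\rm cr}/\log n\qquad\text{for any }0<\gamma'<\min(2\zeta,\eta).$$
This $\rho$ still satisfies $T^{-1/2}\le\rho\lesssim1$ and the last inequality of (15), which is all that Section 5.2 uses. Hence (18) holds with it. For $\alpha=1/2$ this gives $\Delta_n\le(\log n)^{-1+o(1)}$. For $\alpha>1/2$, let $\zeta\uparrow\alpha-1/2$ and $\eta\uparrow1/2$ to get $\Delta_n\le n^{-\beta(\alpha)+o(1)}$.

### 6.2. Lower bounds

Define $\widehat X_n$ using $C_n^*$, and put
$$Y_n=(C_n^*)^{-1/2}(X_n-G_nV),\qquad\widehat Y_n=(C_n^*)^{-1/2}(\widehat X_n-G_nV)=\sqrt{q(Z)}\,\mathcal N+O(n^{-1/2}).$$
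By Lemma 3, all moments of $V$, $Y_n$ and $\widehat Y_n$ are bounded in $n$. A maximal coupling and Hölder's inequality give, for every polynomial $P$ and every small $\delta>0$,
$$|\mathbb EP(V,Y_n)-\mathbb EP(V,\widehat Y_n)|\lesssim(\Delta_n^*)^{1-\delta}.\tag{20}$$
We use four polynomials. Write $q_n=\mathbb Eq(Z_n)$ and $q_\infty=\mathbb Eq(Z)>0$.

**(i) A discrepancy of order $n^{-1/2}$ for all $\alpha$.** Take $P=Z\,(\mathbf 1\cdot Y)$. Since $Z_n$ is a martingale,
$$\mathbb EP(V,Y_n)=-N\sqrt n\,\mathbb E(Z-Z_n)^2\sim-q_\infty n^{-1/2}.$$
For $\widehat Y_n$, only the rounding errors contribute. Their conditional means given $V$ tend to $0$, because a Gaussian variable with diverging variance becomes uniform modulo $1$, uniformly in its mean. So $\mathbb EP(V,\widehat Y_n)=o(n^{-1/2})$.

**(ii) Order $n^{\alpha-1/2}$ for $\alpha<1/2$.** The martingale $M_n=QX_n/g_n$ converges to $\widetilde D$, and $\mathbb E|\widetilde D-M_n|^2\asymp n^{2\alpha-1}$. For $P=\widetilde D\cdot Y$,
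$$\mathbb EP(V,Y_n)=-\sqrt{1-2\alpha}\;n^{-1/2}g_n\,\mathbb E|\widetilde D-M_n|^2\asymp-n^{\alpha-1/2},$$
whereas $\mathbb EP(V,\widehat Y_n)=O(n^{-1/2})$.

**(iii) Order $n^{-\alpha}$ for $\alpha<1/4$.** Take $P=(1-2Z)(\mathbf 1\cdot Y)(\widetilde D\cdot Y)$. Since $\widetilde D\perp\mathbf 1$, we have $\mathbb EP(V,\widehat Y_n)=O(n^{-1/2})$.

In $\mathbb EP(V,Y_n)$, replace the coefficients $Z$ and $\widetilde D$ by $Z_n$ and $M_n$. This costs $O(n^{\alpha-1/2})=o(n^{-\alpha})$. By (2) and orthogonality of martingale differences, what remains is
$$\frac{\sqrt{1-2\alpha}}n\sum_{h>n}\frac{ng_n}{hg_h}\,\mathbb E\Big[(1-2Z_n)\sum_iM_n(i)\,q(p_{h-1}(i))\Big].$$
We have $p_h=Z_h\mathbf 1+\lambda(g_h/h)M_h$ and $\sum_iM_n(i)=0$. Expanding the quadratic $q$ shows that the expectation equals
$$\lambda h^{-\alpha}\big(\mathbb E[(1-2Z)^2|\widetilde D|^2]+o(1)\big),$$
uniformly in $h>n$. The constant is positive by Theorem 1(a). Hence $\mathbb EP(V,Y_n)\asymp n^\lambda\sum_{h>n}h^{-2}\asymp n^{-\alpha}$.

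**(iv) The range $1/2\le\alpha<3/4$.** Take $P=|QY|^2/(N-1)$, so that $\mathbb EP(V,\widehat Y_n)=q_\infty+O(n^{-1/2})$. Let $y_n=\mathbb E|QX_n|^2/(N-1)$, so $y_m=0$. The identity $\sum_iq(p_n(i))=Nq(Z_n)-\lambda^2|QX_n|^2/n^2$ gives
$$y_{n+1}=\Big(1+\frac{2\lambda}n+\frac{\lambda^2}{Nn^2}\Big)y_n+q_n,\qquad0\le q_n-q_{n+1}\le\frac{q_n}{2(n+1)^2}.\tag{21}$$
Here $\lambda^2/N\le1/8$. The second relation implies $q_\infty\le q_n\le q_\infty/(1-\frac1{2n})$.

Suppose first that $1/2<\alpha<3/4$, so that $1/2<2\lambda<1$. Put $d_n=nq_n-(1-2\lambda)y_n$. As long as $d_n\ge0$, (21) gives
$$d_{n+1}\ge\Big(1+\frac{2\lambda}n\Big)d_n-\frac{5q_m}{8n},$$
and hence
$$d_{n+1}-\tfrac54q_m\ge\Big(1+\frac{2\lambda}n\Big)\big(d_n-\tfrac54q_m\big).$$
Since $d_m=mq_m\ge2q_m$, induction gives $d_n\gtrsim n^{2\lambda}$. Therefore
$$q_\infty-\mathbb EP(V,Y_n)=d_n/n+O(1/n)\gtrsim n^{1-2\alpha},$$
which dominates $n^{-1/2}$.

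Suppose finally that $\alpha=1/2$. Then (21) gives
$$\frac{y_{n+1}}{n+1}\le\Big(1+\frac1{8n(n+1)}\Big)\frac{y_n}n+\frac{q_n}{n+1}.$$
For $h\ge2$ we have $e^{1/(8h)}/(1-\frac1{2h})\le1+\frac1h$. Hence
$$\frac{y_n}n\le\sum_{h=m}^{n-1}\frac{q_he^{1/(8h)}}{h+1}\le q_\infty\sum_{h=2}^{n-1}\frac1h\le q_\infty(\log n-0.4).$$
So $q_\infty-\mathbb EP(V,Y_n)=q_\infty-y_n/(n\log n)\gtrsim1/\log n$.

By (20), the discrepancies (i)–(iv) match the upper bounds in every range of $\alpha$. ∎
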